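\documentclass[10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{nt}[thm]{Notation}
\newtheorem{si}[thm]{Situation}
\newtheorem{q}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ot}{\otimes}
\newcommand{\bw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\sy}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Maximal rank for generic Koszul modules and Chen ranks of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Koszul module of a general $m$-dimensional space of skew forms in $n$ variables. By bounding the spectrum of a random non-backtracking operator, we show that for $d=o(n)$ its graded piece of degree $d-2$ has the expected dimension, unless $m$ lies within a factor $1+O(\sqrt{d/n})$ of $n^2/d$. This determines asymptotically the degree in which the module vanishes when $m/n\to\infty$, and it determines the entire Hilbert function for all but $O(n^{5/3})$ values of $m$. We apply the result to the Chen ranks of groups with generic commutator relators.
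\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Koszul modules were introduced by Papadima and Suciu \cite{PS04,PS15} as linear approximations to the Alexander invariants of groups. They have since become a standard tool in algebraic geometry, most visibly in the proof of the generic Green conjecture in \cite{AFPRW19}; see \cite{Far} for a survey. Let $V$ be a complex vector space of dimension $n$, and let $K\subset\bw^2V$ be a subspace of dimension $m$. The degree-$q$ piece $W_q(V,K)$ of the \emph{Koszul module} is the cokernel of the multiplication map
\[
\mu_q(K):K\ot\sy^qV\longrightarrow H_q:=\ker\big(V\ot\sy^{q+1}V\to\sy^{q+2}V\big).
\]
A basic problem is to find the Hilbert function of this module when $K$ is general, and in particular the degree in which it vanishes. A dimension count suggests that $\mu_q(K)$ should be injective for $m\le (n-1)(n+q)/(q+2)$ and surjective for larger $m$. This prediction plays the role for Koszul modules that Fr\"oberg's conjecture \cite{Fr} plays for ideals of general forms.

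\medskip
Aprodu, Farkas, Papadima, Raicu and Weyman \cite{AFPRW19,AFPRW22} confirmed the prediction for $m=2n-3$, the smallest value of $m$ for which the module can have finite length. Their theorem gives $W_{n-3}(V,K)=0$ for general $K$ of any dimension $m\ge 2n-3$. The predicted vanishing degree, however, falls like $n^2/m$ as $m$ grows. The next case, $m=2n-2$, is the subject of a conjecture of Aprodu, Farkas, Raicu and Suciu \cite[Conjecture 1.7]{AFRS}, who also observed that the prediction has exceptions.

\medskip
Our main result locates the transition from injectivity to surjectivity, with the predicted constant, in every degree that is small compared with $n$.

\begin{thm}[= Theorem~\ref{thm:main}]\label{intro:main}
Let $q\ge0$, put $d=q+2$ and $\varepsilon=40\sqrt{d/n}$, and assume $\varepsilon\le1$. Let $K\subset\bw^2V$ be a general subspace of dimension $m$.
\begin{itemize}
\item[(i)] If $m\le(1-\varepsilon)n^2/d$, then $\mu_q(K)$ is injective, so that
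\[\dim W_q(V,K)=(q+1)\binom{n+q}{q+2}-m\binom{n+q-1}{q}.\]
\item[(ii)] If $m\ge(1+\varepsilon)n^2/d$, then $\mu_q(K)$ is surjective, so that $W_q(V,K)=0$.
\end{itemize}
\end{thm}

This settles the problem of the vanishing degree asymptotically whenever $m/n\to\infty$. It also settles the problem of the Hilbert function for a proportion of the values of $m$ that tends to $1$.

\begin{thm}[= Corollaries~\ref{cor:degree} and \ref{cor:almost}]\label{intro:hilbert}
Let $K\subset\bw^2V$ be a general subspace of dimension $m$.
\begin{itemize}
\item[(i)] If $m\ge4096\,n$, then the least $d\ge2$ with $W_{d-2}(V,K)=0$ satisfies
\[\Big\lceil\Big(1-\frac3n\Big)\frac{n^2}{m}\Big\rceil\le d\le\Big\lceil\Big(1+64\sqrt{\frac nm}\Big)\frac{n^2}{m}\Big\rceil.\]
\item[(ii)] For all but at most $200\,n^{5/3}$ of the integers $0\le m\le\binom n2$, the map $\mu_q(K)$ has maximal rank for every $q\ge0$.
\end{itemize}
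\end{thm}

We have not optimized the constants. We do not decide what happens between the two bounds of Theorem~\ref{intro:main}, and the method says nothing when $q$ is close to $n$. In particular, it does not reach the conjecture of \cite{AFRS}.

\medskip
The Hilbert function of a Koszul module bounds the \emph{Chen ranks} of a group $G$, which are the ranks of the lower central quotients of $G/G''$. The bound is attained when $G$ is $1$-formal \cite{PS04}. In the ranges above, it is attained without any formality hypothesis.

\begin{thm}[= Corollary~\ref{cor:chen}]
Let $G$ be a group with $n$ generators and $m$ commutator relators whose quadratic parts are general. For $m$ and $d$ as in Theorem~\ref{intro:main}\textup{(i)} or \textup{(ii)}, the $d$-th Chen rank of $G$ is
\[\max\Big\{0,\ (d-1)\binom{n+d-2}{d}-m\binom{n+d-3}{d-2}\Big\}.\]
For all but at most $200\,n^{5/3}$ values of $m\le\binom n2$, this formula holds for every $d\ge2$.
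\end{thm}

We prove Theorem~\ref{intro:main} by choosing $K$ at random and estimating the spectral radius of a \emph{non-backtracking operator} attached to $\mu_q(K)$. This device comes from the theory of graph zeta functions \cite{Bass}. Feldheim and Sodin \cite{FS}, and Dumitriu and Zhu \cite{DZ}, used non-backtracking walks to control smallest singular values of random matrices. The operator-valued form that we use follows Bordenave and Collins \cite{BCo}. The difficulty in our setting is that $\mu_q(K)$ has only $m\binom n2$ independent entries, each repeated a very large number of times. We handle the repetitions by a cancellation that comes from the skew-symmetry of $K$, and this cancellation is what gives the sharp constant.

\subsection*{Roadmap}
Section~\ref{sec:notation} fixes notation. Section~\ref{sec:tools} collects the analytic tools: Lemma~\ref{lem:nb} turns a bound on a spectral radius into a statement of maximal rank, and Lemma~\ref{lem:wick} is Wick's formula. In section~\ref{sec:problem} we state the maximal rank problem, review the known cases, and rewrite $\mu_q(K)$ in terms of operators on a tensor power of $V$.

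\medskip
Section~\ref{sec:moments} contains the main calculation. We expand a moment of the non-backtracking operator as a signed sum over diagrams. Proposition~\ref{prop:cancel} removes a class of diagrams, and Proposition~\ref{prop:count} bounds the contribution of the rest. Theorem~\ref{thm:main} follows. Section~\ref{sec:chen} draws the consequences for Hilbert functions and for groups.

\section{Notation related to Koszul modules}\label{sec:notation}
\begin{nt}
Throughout, $V=\CC^n$ with $n\ge3$, and $K\subset\bw^2V$ is a subspace of dimension $m$. A property holds for \emph{general} $K$ if it holds on a dense Zariski open subset of the Grassmannian.
\end{nt}

\begin{nt}
Given $q\ge0$, we set $r=q+1$ and $d=q+2$. The Koszul differentials
\[\bw^2V\ot\sy^qV\xrightarrow{\ \delta_2\ }V\ot\sy^{r}V\xrightarrow{\ \delta_1\ }\sy^{d}V\]
are $\delta_2(u\wedge v\ot f)=v\ot uf-u\ot vf$ and $\delta_1(u\ot f)=uf$. We write $H_q=\ker\delta_1$, we let $\mu_q(K):K\ot\sy^qV\to H_q$ be the restriction of $\delta_2$, and we let $W_q(V,K)$ be its cokernel.
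\end{nt}

As $\delta_1$ is surjective, we have
\begin{equation}\label{eq:dim}
\dim H_q=(q+1)\binom{n+q}{q+2}=\frac{(n-1)(n+q)}{d}\cdot\dim\sy^qV.
\end{equation}

\begin{nt}
The \emph{expected dimension} of $W_q(V,K)$ is
\[e_q(n,m):=\max\{0,\ \dim H_q-m\dim\sy^qV\}.\]
\end{nt}

\begin{nt}
For an operator $X$ on a finite-dimensional Hermitian space, $\rad(X)$ denotes its spectral radius and $\|X\|_2=\tr(XX^*)^{1/2}$ its Hilbert--Schmidt norm. Thus $\rad(X)^k\le\|X^k\|_2$ for all $k\ge1$.
\end{nt}

\section{Non-backtracking operators, and Gaussian moments}\label{sec:tools}

\subsection{A spectral criterion for maximal rank}
Let $L$ and $H$ be finite-dimensional Hermitian spaces, let $\iota_1,\dots,\iota_m:L\to H$ be linear maps with $m\ge2$, and let $d>0$. Write $\iota:L^{m}\to H$ for the map $(\tau_a)\mapsto\sum_a\iota_a\tau_a$.

\begin{defn}\label{defn:nb}
Put $Q_a=\iota_a\iota_a^*-d$. The \emph{non-backtracking operator} is the endomorphism $B$ of $H^m$ given by
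\[(Bw)_a=\sum_{b\ne a}Q_bw_b.\]
\end{defn}

The next lemma is a variant of the Ihara--Bass formula; compare \cite{Bass,BCo,DZ}.

\begin{lem}\label{lem:nb}\leavevmode
\begin{enumerate}
\item If $\rad(B)<d(m-1)$, then $\iota$ is surjective.
\item Let $z_0>dm$ be such that $\|\iota_a\tau\|^2\ge z_0\|\tau\|^2$ for all $a$ and all $\tau\in L$. If $\rad(B)<z_0-d$, then $\iota$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
If $v\ne0$ is orthogonal to the image of $\iota$, then $Q_av=-dv$ for all $a$. Hence $(v,\dots,v)$ is an eigenvector of $B$ with eigenvalue $-d(m-1)$. This proves (1).

\medskip
For (2), let $D$ be the block diagonal operator on $L^m$ with blocks $D_a=\iota_a^*\iota_a$. For real $z$, consider the Hermitian operator
\[P(z)=(z-dm)(z-D)+(z-d)\,\iota^*\iota.\]
We claim that $P(z)$ is invertible for every $z\ge z_0$. Suppose that $P(z)\tau=0$ with $\tau\ne0$, and set
\[u=\iota\tau,\qquad v=\frac{z-d}{z-dm}\,u,\qquad w_a=\frac{\iota_a\tau_a-v}{z}.\]
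The equation $P(z)\tau=0$ says that $\iota_a^*v=(D_a-z)\tau_a$ for all $a$. Therefore $\iota_a^*w_a=\tau_a$, so $w\neq0$ and
\[Q_aw_a=\iota_a\tau_a-dw_a=v+(z-d)w_a.\]
Summing the middle expression over $a$ gives
\[\sum_aQ_aw_a=u-\frac dz(u-mv)=\frac{(z-d)u+dmv}{z}=v.\]
It follows that $(Bw)_a=v-Q_aw_a=-(z-d)w_a$. This contradicts $\rad(B)<z_0-d$, and the claim is proved.

Since $P(z)$ is positive definite for large $z$, the claim and continuity show that $P(z_0)$ is positive definite. But $(z_0-dm)(z_0-D)$ is negative semidefinite by hypothesis, and $z_0>d$. So $\iota^*\iota$ is positive definite.
\end{proof}

\subsection{Two facts about Gaussian variables}
A \emph{standard complex Gaussian} is a random variable $Z$ with density $\pi^{-1}e^{-|Z|^2}$ on $\CC$.

\begin{lem}[Wick's formula]\label{lem:wick}
Let $X_1,Y_1,\dots,X_\ell,Y_\ell$ be complex linear combinations of independent standard complex Gaussians. Then
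\[\EE\prod_{t=1}^\ell\big(X_t\overline{Y_t}-\EE[X_t\overline{Y_t}]\big)=\sum_\sigma\prod_{t=1}^\ell\EE\big[X_t\overline{Y_{\sigma(t)}}\big],\]
where $\sigma$ runs over the permutations of $\{1,\dots,\ell\}$ without fixed points.
\end{lem}

\begin{proof}
We have $\EE[X_tX_u]=\EE[Y_tY_u]=0$. So the usual formula \cite[Theorem 1.28]{Jan} expresses $\EE\prod_tX_t\overline{Y_t}$ as the same sum taken over all permutations. Inclusion--exclusion removes those with a fixed point.
\end{proof}

\begin{lem}\label{lem:tail}
Let $Z_1,\dots,Z_M$ be independent standard complex Gaussians, and let $0<\xi<1$. The probability that $\sum|Z_i|^2\le(1-\xi)M$ is at most $e^{-M\xi^2/2}$.
\end{lem}

\begin{proof}
We have $\EE e^{-t|Z_i|^2}=(1+t)^{-1}$. Markov's inequality with $t=\xi/(1-\xi)$ gives the bound $((1-\xi)e^\xi)^M\le e^{-M\xi^2/2}$.
\end{proof}

\section{The maximal rank problem for Koszul modules}\label{sec:problem}

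\subsection{The statement of the problem}
We always have $\dim W_q(V,K)\ge e_q(n,m)$, with equality exactly when $\mu_q(K)$ has maximal rank.

\begin{q}
For which $(n,m,q)$ does a general $K$ satisfy $\dim W_q(V,K)=e_q(n,m)$?
\end{q}

Maximal rank is an open condition on $K$, so a single example suffices for each triple. The following monotonicity properties will be used several times.

\begin{lem}\label{lem:mono}
If $\mu_q(K)$ is injective, then so is $\mu_{j}(K')$ for all $j\le q$ and $K'\subset K$. If $\mu_q(K)$ is surjective, then so is $\mu_j(K)$ for all $j\ge q$.
\end{lem}

\begin{proof}
The maps $\mu_j(K)$ form a homomorphism of graded $\sy V$-modules. Its source is free, which gives the first assertion. Its target $\bigoplus_jH_j$ is generated by $H_0$, because the Koszul complex is exact. This gives the second.
\end{proof}

\subsection{Previously known cases}
None of the following results is used in our proofs.
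\begin{enumerate}
\item By \cite{PS15}, the Koszul module of a general $K$ has finite length if and only if $m\ge2n-3$.
\item By \cite{AFPRW19,AFPRW22}, a Koszul module of finite length satisfies $W_{n-3}(V,K)=0$ and $\dim W_q(V,K)\le e_q(n,2n-3)$ for all $q$, with equality when $m=2n-3$.
\item For $(m,q)=(2n-2,n-4)$ the map $\mu_q(K)$ is square, and \cite[Conjecture 1.7]{AFRS} predicts that it is generically invertible for $n\ge6$. The same paper proves that it is never invertible for $n=5$. It verifies the conjecture for $n=6,7,8,10$, and reports computations indicating that it fails for $n=9$.
\item The stationarity argument of Blomenhofer and Casarotti \cite{BCa} applies to sums of general translates of a subspace of an irreducible representation. Here it leaves undecided an interval of about $2\dim\sy^qV$ values of $m$. This is sharper than Theorem~\ref{intro:main} for $q=1$, but it does not locate the threshold for $q\ge2$.
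\end{enumerate}

\subsection{The Koszul differential in terms of tensors}
Give $T=V^{\ot d}$ its standard Hermitian product. We number its tensor factors $0,1,\dots,r$ and call them \emph{slots}. Permutations of the slots act on $T$ as unitary operators. Let $\Pi$ be the average of the permutations of $\{1,\dots,r\}$, and let $T^+$ be the image of this orthogonal projector.

We identify symmetric powers with spaces of symmetric tensors, and $u\wedge v$ with $u\ot v-v\ot u$. Then $T^+=V\ot\sy^rV$, and $\delta_1$ is symmetrization over all slots. On $T^+$ this symmetrization equals $\frac1d\big(1+\sum_{s=1}^r(0\,s)\big)$, so
\begin{equation}\label{eq:H}
H:=H_q=\Big\{v\in T^+\ :\ \sum_{s=1}^r(0\,s)\,v=-v\Big\}.
\end{equation}
Put $L=\sy^qV$. For a skew tensor $\kappa=\sum_{i,j}\kappa_{ij}\,e_i\ot e_j$, define
\[\iota_\kappa:L\to H,\qquad \iota_\kappa\tau=\sqrt r\;\Pi(\kappa\ot\tau)=-\sqrt r\;\delta_2(\kappa\ot\tau).\]
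We write $|\kappa\rangle\langle\kappa|$ for the operator on $V\ot V$ with entries $\kappa_{ij}\overline{\kappa_{kl}}$, and $|\kappa\rangle\langle\kappa|_{0s}$ for its action on the slots $0$ and $s$ of $T$.

\begin{lem}\label{lem:tensor}
On $H$ we have $\iota_\kappa\iota_\kappa^*=\sum_{s=1}^r|\kappa\rangle\langle\kappa|_{0s}$. Moreover, $\|\iota_\kappa\tau\|^2\ge\|\kappa\|^2\|\tau\|^2$ for all $\tau\in L$.
\end{lem}

\begin{proof}
The map $\iota_\kappa^*$ is $\sqrt r$ times the contraction of slots $0,1$ with $\overline\kappa$. Hence $\iota_\kappa\iota_\kappa^*v=r\,\Pi\,|\kappa\rangle\langle\kappa|_{01}v$. For $v\in T^+$ and a permutation $\pi$ of $\{1,\dots,r\}$ we have $\pi|\kappa\rangle\langle\kappa|_{01}v=|\kappa\rangle\langle\kappa|_{0\pi(1)}v$. Averaging over $\pi$ gives the first assertion.

As $\kappa\ot\tau$ is symmetric in the slots $2,\dots,r$, we also have
\[\|\iota_\kappa\tau\|^2=r\,\langle\kappa\ot\tau,\Pi(\kappa\ot\tau)\rangle=\|\kappa\|^2\|\tau\|^2+\sum_{s=2}^r\langle\kappa\ot\tau,(1\,s)(\kappa\ot\tau)\rangle.\]
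Each term of the last sum equals $\sum_{j,J}\big|\sum_i\overline{\kappa_{ji}}\,\tau_{iJ}\big|^2\ge0$, where $J$ runs over multi-indices of length $q-1$.
\end{proof}

\noindent\textbf{Strategy.} Let $\kappa_1,\dots,\kappa_m$ be a basis of $K$, and put $\iota_a=\iota_{\kappa_a}$. Then $\mu_q(K)$ is a nonzero multiple of $\iota:L^m\to H$. By Lemma~\ref{lem:nb}, it suffices to find tensors $\kappa_a$ of large norm for which $\rad(B)$ is small. We choose them at random and estimate $\EE\|B^n\|_2^2$.

\section{Moment calculations for the non-backtracking operator}\label{sec:moments}

\begin{si}\label{si}
Put $\xi=\sqrt{d/n}$ and $\Theta=n\sqrt{d(m+n)}$. Until Theorem~\ref{thm:main} we assume that
\[\xi\le\tfrac1{40},\qquad m\le\tbinom n2,\qquad\Theta\ge\tfrac12n^2.\]
We let $\kappa_1,\dots,\kappa_m$ be random skew tensors whose entries $\kappa_{a,ij}$, for $1\le a\le m$ and $i<j$, are independent standard complex Gaussians. We let $B$ be the non-backtracking operator of the maps $\iota_a=\iota_{\kappa_a}$, with $d=q+2$.
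\end{si}

The $\kappa_a$ are linearly independent almost surely, and
\begin{equation}\label{eq:cov}
\EE\big[\kappa_{a,ij}\overline{\kappa_{b,kl}}\big]=\delta_{ab}\,(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}).
\end{equation}
In particular $\EE|\kappa_a\rangle\langle\kappa_a|_{0s}=1-(0\,s)$. Define Hermitian operators on all of $T$ by
\[Q_a=\sum_{s=1}^r\big(|\kappa_a\rangle\langle\kappa_a|_{0s}-\EE|\kappa_a\rangle\langle\kappa_a|_{0s}\big).\]
They commute with $\Pi$. By \eqref{eq:H} and Lemma~\ref{lem:tensor}, $Q_a$ preserves $H$ and acts on it as $\iota_a\iota_a^*-d$, in agreement with Definition~\ref{defn:nb}.

\subsection{Expansion in diagrams}

\begin{defn}
A \emph{diagram} $\Delta$ consists of slots $s_1,\dots,s_{2n}\in\{1,\dots,r\}$, a permutation $\sigma$ of $\{1,\dots,2n\}$ without fixed points, and signs $\eta_1,\dots,\eta_{2n}\in\{\pm1\}$. We put $\sgn(\Delta)=\prod_t\eta_t$, and we let $c(\Delta)$ be the number of cycles of $\sigma$. The diagram is \emph{admissible} if $\sigma(t)\ne t+1$ for all $t\ne n$.
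\end{defn}

We draw a diagram as follows. Start with $d$ horizontal lines, one for each slot, running from \emph{inputs} on the left to \emph{exits} on the right. At step $t=1,\dots,2n$, moving from left to right, cut the lines $0$ and $s_t$. The two loose ends to the left of the cut are the first and second \emph{legs} of the \emph{bra} $\alpha_t$. The two loose ends to the right are the first and second legs of the \emph{ket} $\gamma_t$. Now \emph{join} the legs of $\gamma_t$ to those of $\alpha_{\sigma(t)}$, in the same order if $\eta_t=1$ and in the opposite order if $\eta_t=-1$.

Follow the lines from left to right, and on reaching a leg of a bra, continue from the leg joined to it. The picture then splits into $l(\Delta)$ closed loops and $d$ paths from inputs to exits. The paths define a permutation $g(\Delta)$ of the slots.

\begin{lem}\label{lem:expand}
There are numbers $N(\Delta)$, depending only on $\sigma$, such that
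\begin{equation}\label{eq:expand}
\EE\|B^n\|_2^2\le\sum_{\Delta\ \mathrm{admissible}}N(\Delta)\,\sgn(\Delta)\,n^{l(\Delta)}\tr\big(\Pi\,g(\Delta)\big)
\end{equation}
and $0\le N(\Delta)\le m^{1+c(\Delta)}$.
\end{lem}

\begin{proof}
The $(a,b)$ block of $B^n$ is the restriction to $H$ of $X_{ab}=\sum Q_{b_1}\cdots Q_{b_n}$. Here the sum is over the sequences with $b_1\ne a$, $b_n=b$ and $b_t\ne b_{t+1}$ for $t<n$. As $X_{ab}X_{ab}^*$ is positive semidefinite and $H\subset T^+$, we get
\[\|B^n\|_2^2\le\sum_{a,b}\tr(\Pi X_{ab}X_{ab}^*)=\sum_{\mathbf a}\omega(\mathbf a)\tr(\Pi\,Q_{a_{2n}}\cdots Q_{a_1}).\]
Here $\mathbf a=(a_1,\dots,a_{2n})$ runs over the words with $a_n=a_{n+1}$ and $a_t\ne a_{t+1}$ for $t\ne n$. The coefficient $\omega(\mathbf a)\le m$ is the number of indices different from $a_1$ and $a_{2n}$.

Expand each $Q_{a_t}$ as a sum over $s_t$, write out the matrix entries of the product, and apply Lemma~\ref{lem:wick}. The ket $\gamma_t$ stands for an entry of $\kappa_{a_t}$, and the bra $\alpha_t$ for a conjugated entry. The two terms of \eqref{eq:cov} correspond to the two signs, and summing over the index carried by a closed loop gives a factor $n$. Thus
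\[\EE\big[Q_{a_{2n}}\cdots Q_{a_1}\big]=\sum_\Delta\sgn(\Delta)\,n^{l(\Delta)}g(\Delta),\]
summed over the diagrams for which $\mathbf a$ is constant on the cycles of $\sigma$. Let $N(\Delta)$ be the sum of $\omega(\mathbf a)$ over the words above that are constant on the cycles of $\sigma$. There are at most $m^{c(\Delta)}$ such words, and there are none unless $\Delta$ is admissible.
\end{proof}

\subsection{Histories, and a cancellation}

\begin{defn}
For $0\le t\le2n$, the \emph{history} $\Delta_t$ of length $t$ consists of $s_1,\dots,s_t$ and the triples $(u,\sigma(u),\eta_u)$ with $u\le t$ and $\sigma(u)\le t$. Its picture is obtained by ending all lines after step $t$, at exits numbered $0,\dots,r$, and making only the joins recorded by these triples. The kets and bras that remain unjoined are \emph{open}.
\end{defn}

A history has as many open kets as open bras. This number is at most $\min(t,2n-t)\le n$, since each later step joins at most one of the open kets. Call the inputs and the legs of open kets \emph{sources}, and call the exits and the legs of open bras \emph{sinks}. Following the lines gives a bijection from sources to sinks. We say that a source and the corresponding sink are \emph{wired} to each other.

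\begin{defn}
A history is \emph{bad} if it has an open ket with both legs wired to exits in $\{1,\dots,r\}$. A diagram is \emph{good} if none of its histories is bad.
\end{defn}

A bad history places a skew tensor in two slots that will later be symmetrized. This is the reason for the following cancellation.

\begin{prop}\label{prop:cancel}
The diagrams that are not good contribute zero to \eqref{eq:expand}. Consequently,
\[\EE\|B^n\|_2^2\le m\,\dim T^+\sum_{\Delta\ \mathrm{good,\ admissible}}m^{c(\Delta)}n^{l(\Delta)}.\]
\end{prop}

\begin{proof}
Suppose that $\Delta$ is not good, and let $t$ be minimal with $\Delta_t$ bad. Let $u$ be minimal such that $\gamma_u$ is open in $\Delta_t$ and has its legs wired to exits $s,s'\in\{1,\dots,r\}$. Define $\Delta'$ by applying the transposition $(s\,s')$ to $s_{t+1},\dots,s_{2n}$ and changing the sign of $\eta_u$. The permutation $\sigma$ is unchanged. Since $\sigma(u)>t$, the histories of length at most $t$ are unchanged too. So $\Delta\mapsto\Delta'$ is an involution that preserves $N$ and admissibility, and reverses the sign.

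Changing the later slots amounts to inserting two crossings of the lines $s$ and $s'$ in the picture of $\Delta$, one just after step $t$ and one just before the exits. The first crossing exchanges the two paths that issue from the legs of $\gamma_u$, and the change of $\eta_u$ undoes this exchange. Therefore $l(\Delta')=l(\Delta)$ and $g(\Delta')=(s\,s')\,g(\Delta)$. As $\Pi\,(s\,s')=\Pi$, the terms of $\Delta$ and $\Delta'$ cancel.

For the remaining terms, use $N(\Delta)\le m^{1+c(\Delta)}$ and $|\tr(\Pi g)|\le\dim T^+$.
\end{proof}

\subsection{Counting good diagrams}
We build diagrams one step at a time and follow a weight attached to their histories. Call a history \emph{relevant} if it is a history of some good admissible diagram.

\begin{defn}
An open bra is a \emph{twin} if its two legs are wired to the two legs of a single open ket. A history of length $t$ is \emph{ready} if it has an open ket $\gamma_u$ with $u<t$, one of whose legs is wired to exit $0$ and the other to another exit.
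\end{defn}

\begin{nt}
Put $R=1/(2\xi)\ge20$ and $\Lambda=\Theta/d$. For a history $Y$, let $c$, $l$, $h$ and $y$ be the numbers of completed cycles of $\sigma$, closed loops, open kets and twins, respectively. Set
\[w(Y)=m^{c}\,n^{l}\,\Lambda^{h}\,2^{y},\qquad \psi(Y)=\begin{cases}R\,w(Y)&\text{if $Y$ is ready,}\\ w(Y)&\text{otherwise.}\end{cases}\]
\end{nt}

Fix a relevant history $Y$ of length $t<2n$. Put $\chi=1$ if $Y$ is ready or $t=n$, and $\chi=0$ otherwise. An extension of $Y$ to length $t+1$ is made in two moves.
\begin{itemize}
\item In the \emph{bra move} we choose $s=s_{t+1}$, so that the exits $0$ and $s$ become the legs of $\alpha_{t+1}$. We either leave this bra open, or join it to an open ket of $Y$ with some sign.
\item In the \emph{ket move} we draw $\gamma_{t+1}$, whose legs lead to new exits $0$ and $s$. We either leave this ket open, or join it to an open bra $\alpha_u$, $u\le t$, with some sign.
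\end{itemize}
Between the two moves the sources and sinks are still in bijection, so twins are defined at that stage as well. We count only moves that lead to relevant histories.

\begin{lem}\label{lem:bra}
Give a bra move the weight $n^{i}2^{j}$, where $i$ and $j$ are the resulting changes in the numbers of loops and of twins.
\begin{enumerate}
\item The moves that leave $\alpha_{t+1}$ open have total weight at most $d$.
\item The moves that join $\alpha_{t+1}$ have total weight at most $\beta:=n^2(\chi+12\xi^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) there are $r$ choices of $s$. No loop is closed, and the wiring of the other open bras does not change. The new bra is a twin only if exit $0$ was wired to a leg of an open ket and exit $s$ to its other leg. This happens for at most one $s$, so the total weight is at most $r+1=d$.

\medskip
In (2), a move is given by $s$ together with the leg $\lambda$ of an open ket to which the first leg of $\alpha_{t+1}$ is joined. The second leg of $\alpha_{t+1}$ is then joined to the other leg $\lambda'$ of that ket. So there are at most $2nr$ moves. A new loop passes through one or both of the new joins, and hence arises from one of the following configurations in $Y$:
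\begin{itemize}
\item[(a)] $\lambda$ is wired to exit $0$;
\item[(b)] $\lambda'$ is wired to exit $s$;
\item[(c)] $\lambda$ is wired to exit $s$, and $\lambda'$ to exit $0$.
\end{itemize}
Condition (a) determines $\lambda$, so it holds for at most $r$ moves. In (b) the slot $s$ determines $\lambda'$, so this also holds for at most $r$ moves. Condition (c) holds for at most one move. Thus at most $2d$ moves close a loop.

Two loops are closed exactly when both (a) and (b) hold, which happens for at most one move. In that case let $\gamma_u$ be the ket involved. If $u<t$, then $Y$ is ready. If $u=t$, then $\sigma(t)=t+1$, so $t=n$ by admissibility. In either case $\chi=1$.

The only sinks whose sources can change are the two that were wired to $\lambda$ and $\lambda'$. If $i$ loops are closed, then at least $i$ of these two are exits. So at most $2-i$ open bras are rewired, and $j\le2-i$. The total weight is therefore at most
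\[\chi\,n^2+2d\cdot2n+2nr\cdot4\le\chi\,n^2+12dn=\beta.\qedhere\]
\end{proof}

The next lemma is where Proposition~\ref{prop:cancel} is used. It shows that the choice of sign in a ket move does not cost a factor $2$.

\begin{lem}\label{lem:ket}
Fix a bra move. Give a ket move the weight $2^jR$ if the resulting history is ready and $2^j$ otherwise, where $j$ is the change in the number of twins.
\begin{enumerate}
\item No ket move closes a loop, and the move that leaves $\gamma_{t+1}$ open has weight $1$.
\item For each open bra $\alpha_u$ with $u\le t$, the moves that join $\gamma_{t+1}$ to $\alpha_u$ have total weight at most $R$.
\end{enumerate}
\end{lem}

\begin{proof}
The legs of $\gamma_{t+1}$ lead directly to exits, so no loop is closed. If $\gamma_{t+1}$ is left open, no bra is rewired. Exit $0$ is then wired to $\gamma_{t+1}$ itself, so the new history is not ready. This proves (1).

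\medskip
In (2), the two sources wired to $\alpha_u$ become wired to the exits $0$ and $s$, in an order determined by the sign. No other wiring changes. If $\alpha_u$ is a twin, then $j=-1$, and the two signs contribute at most $2\cdot R/2=R$.

Suppose that $\alpha_u$ is not a twin, so that $j=0$. If neither sign gives a ready history, the total is at most $2\le R$. Otherwise, for one of the signs there is an open ket with its legs wired to exit $0$ and to an exit $s'\ge1$. We have $s'\ne s$, because $\alpha_u$ is not a twin. For the other sign, the legs of the same ket are wired to the exits $s$ and $s'$. That history is bad and is not counted, so the total is again at most $R$.
\end{proof}

\begin{prop}\label{prop:count}
In Situation~\ref{si}, we have
\[\sum_{\Delta\ \mathrm{good,\ admissible}}m^{c(\Delta)}n^{l(\Delta)}\le R\,\big((1+8\xi)\Theta\big)^{2n}.\]
\end{prop}

\begin{proof}
Let $Y$ be as above, and let $\Sigma(Y)$ be the sum of $\psi(Y')$ over its relevant extensions $Y'$ of length $t+1$. A newly completed cycle of $\sigma$ must contain $t+1$. So a cycle can be completed only if both $\alpha_{t+1}$ and $\gamma_{t+1}$ are joined. Once $\alpha_{t+1}$ has been joined, exactly one choice of partner for $\gamma_{t+1}$ completes a cycle. There are at most $n$ possible partners in all. Lemmas~\ref{lem:bra} and \ref{lem:ket} now give the following bounds.
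\[
\begin{array}{cccc}
\alpha_{t+1}&\gamma_{t+1}&\text{change in }h&\text{contribution to }\Sigma(Y)/w(Y)\\ \hline
\text{open}&\text{open}&+1&\le d\,\Lambda\\
\text{open}&\text{joined}&0&\le d\,n\,R\\
\text{joined}&\text{open}&0&\le\beta\\
\text{joined}&\text{joined}&-1&\le\beta\,(m+n)\,R\,\Lambda^{-1}
\end{array}
\]
We have $d\Lambda=\Theta$, $n^2(m+n)\Lambda^{-1}=\Theta$ and $n^2\le2\Theta$. Therefore
\[
\frac{\Sigma(Y)}{\Theta\,w(Y)}\le1+2\xi^2R+(\chi+12\xi^2)(2+R)=1+7\xi+24\xi^2+\chi\,(2+R).
\]
As $\xi\le1/40$, the right side is at most $1+8\xi$ if $\chi=0$. It is at most $R+4=(1+8\xi)R$ if $\chi=1$. Hence
\[\Sigma(Y)\le(1+8\xi)\,\Theta\,\psi(Y)\quad\text{for }t\ne n,\qquad \Sigma(Y)\le R\,(1+8\xi)\,\Theta\,\psi(Y)\quad\text{for }t=n.\]
The history of length $0$ has $\psi=1$. A history of length $2n$ is a diagram with nothing open, and it has $\psi=m^{c(\Delta)}n^{l(\Delta)}$. The proposition follows by induction on the length.
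\end{proof}

\subsection{From moments to maximal rank}

\begin{prop}\label{prop:radius}
In Situation~\ref{si}, we have $\rad(B)\le e^{10\xi}\,\Theta$ with probability at least $2/3$.
\end{prop}

\begin{proof}
By Propositions~\ref{prop:cancel} and \ref{prop:count} and Markov's inequality,
\[\rad(B)^{2n}\le\|B^n\|_2^2\le3mR\,\dim T^+\cdot(e^{8\xi}\Theta)^{2n}\]
with probability at least $2/3$. Now
\[\dim T^+=n\binom{n+r-1}{r}\le n\binom{n+d}{d}=n\sum_j\binom nj\binom dj\le n\sum_j\frac{(nd)^j}{j!^2}\le n\,e^{2\sqrt{nd}}=n\,e^{2n\xi}.\]
Also $m\le n^2/2$ and $R\le\sqrt n/2$, so $3mRn\le n^{7/2}$. Finally, $\log n\le\frac2e\sqrt n$ and $d\ge2$ give $n^{7/2}\le e^{2n\xi}$. Thus $3mR\dim T^+\le e^{4n\xi}$, and we conclude by taking $2n$-th roots.
\end{proof}

\begin{thm}\label{thm:main}
Let $q\ge0$ and $d=q+2$, and assume that $\xi=\sqrt{d/n}\le1/40$. Let $K\subset\bw^2V$ be general of dimension $m$. Then $\mu_q(K)$ is injective if $m\le(1-40\xi)n^2/d$, and surjective if $m\ge(1+40\xi)n^2/d$.
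\end{thm}

\begin{proof}
Write $\rho=md/n^2$, so that $\Theta=n^2\sqrt{\rho+\xi^2}$. In each case we show that the span of the random tensors $\kappa_1,\dots,\kappa_m$ has the required property with positive probability.

\medskip
\noindent\emph{The surjective range.} Suppose that $\rho\ge1+40\xi$. Then we are in Situation~\ref{si}. We have $d(m-1)\ge n^2(\rho-\xi^2)$, and hence
\[\frac{d^2(m-1)^2}{\Theta^2}\ge\frac{(\rho-\xi^2)^2}{\rho+\xi^2}\ge\rho-3\xi^2>1+30\xi\ge e^{20\xi}.\]
The last inequality holds because $20\xi\le1/2$. By Proposition~\ref{prop:radius}, $\rad(B)<d(m-1)$ with probability at least $2/3$. When this happens, Lemma~\ref{lem:nb}(1) shows that $\iota$ is surjective.

\medskip
\noindent\emph{The injective range.} By Lemma~\ref{lem:mono} we may increase $m$, and we take $m=\lfloor(1-30\xi)n^2/d\rfloor$. This is at most $\binom n2$, since $d\ge2$ and $30\xi\ge1/n$. We then have
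\[\tfrac14\le1-30\xi\le\rho+\xi^2\le1-29\xi,\]
so we are again in Situation~\ref{si}. Put $z_0=(1-\xi)n(n-1)$. Since $\|\kappa_a\|^2=2\sum_{i<j}|\kappa_{a,ij}|^2$, Lemma~\ref{lem:tail} bounds the probability that $\|\kappa_a\|^2<z_0$ for some $a$ by
\[m\,e^{-(n-1)d/4}\le\tfrac12n^2e^{-(n-1)/2}<\tfrac13,\]
where we used $n\ge1600d\ge3200$. So with positive probability we have both $\rad(B)\le e^{10\xi}\Theta$ and $\|\kappa_a\|^2\ge z_0$ for all $a$. Assume that this is the case. Lemma~\ref{lem:tensor} gives $\|\iota_a\tau\|^2\ge z_0\|\tau\|^2$ for all $a$ and $\tau$. Moreover,
\[z_0-d\ge n^2\Big(1-\xi-\frac1n-\frac d{n^2}\Big)\ge n^2(1-2\xi).\]
In particular $z_0>\rho n^2=dm$. On the other hand,
\[\rad(B)\le n^2e^{10\xi}\sqrt{1-29\xi}\le n^2e^{-4\xi}<n^2(1-2\xi).\]
Lemma~\ref{lem:nb}(2) now shows that $\iota$ is injective.
\end{proof}

\section{Hilbert functions and their connection with Chen ranks}\label{sec:chen}

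\subsection{The vanishing degree and the Hilbert function}

\begin{cor}\label{cor:degree}
Let $4096\,n\le m\le\binom n2$. Let $d(n,m)$ be the least $d\ge2$ such that $W_{d-2}(V,K)=0$ for general $K$ of dimension $m$. Then
\[\Big\lceil\Big(1-\frac3n\Big)\frac{n^2}{m}\Big\rceil\le d(n,m)\le\Big\lceil\Big(1+64\sqrt{\frac nm}\Big)\frac{n^2}{m}\Big\rceil.\]
\end{cor}

\begin{proof}
If $W_{d-2}(V,K)=0$, then \eqref{eq:dim} gives $md\ge(n-1)(n+d-2)\ge n^2-3n$. This is the lower bound.

For the upper bound, put $\zeta=\sqrt{n/m}\le1/64$ and $d=\lceil(1+64\zeta)n^2/m\rceil$. As $n^2/m>2$, we have $2\le d\le\frac52\,n^2/m$. Hence
\[40\sqrt{d/n}\le40\sqrt{5/2}\;\zeta\le64\zeta\le1.\]
Since $m\ge(1+64\zeta)n^2/d$, Theorem~\ref{thm:main} gives $W_{d-2}(V,K)=0$.
\end{proof}

\begin{cor}\label{cor:almost}
For all but at most $200\,n^{5/3}$ of the integers $0\le m\le\binom n2$, a general $K$ of dimension $m$ satisfies $\dim W_q(V,K)=e_q(n,m)$ for every $q\ge0$.
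\end{cor}

\begin{proof}
The statement is empty for $n\le400^3$, so assume that $n>400^3$. Put $d_0=\lfloor n^{1/3}\rfloor$, so that $400\le d_0\le n/1600$. Discard the values $m<2n^2/d_0$. For each $2\le d\le d_0$, discard also the values with $|m-n^2/d|<40\,n^{3/2}d^{-1/2}$. The number of discarded values is at most
\[\frac{2n^2}{d_0}+1+\sum_{d=2}^{d_0}\big(80\,n^{3/2}d^{-1/2}+1\big)\le3n^{5/3}+160\,n^{5/3}+n^{1/3}\le200\,n^{5/3}.\]
For any other $m$, Theorem~\ref{thm:main} shows that for general $K$ the maps $\mu_{d-2}(K)$ with $2\le d\le d_0$ have maximal rank, and that $\mu_{d_0-2}(K)$ is surjective. By Lemma~\ref{lem:mono}, all later maps are surjective as well.
\end{proof}

\subsection{Groups with generic commutator relators}
For a finitely generated group $G$, write $\Gamma_d(G)$ for its lower central series, $G'=[G,G]$ and $G''=[G',G']$. The \emph{Chen rank} $\theta_d(G)$ is the rank of $\Gamma_d(G/G'')/\Gamma_{d+1}(G/G'')$.

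Let $F$ be the free group of rank $n$, let $f_1,\dots,f_m\in F'$, and let $G$ be the quotient of $F$ by their normal closure. We identify $V$ with $(F/F')\ot\CC$, and $\bw^2V$ with $(\Gamma_2(F)/\Gamma_3(F))\ot\CC$. The \emph{quadratic part} of $f_a$ is its class in $\bw^2V$. Let $K$ be the span of the quadratic parts. This is the kernel of the commutator map $\bw^2V\to(\Gamma_2(G)/\Gamma_3(G))\ot\CC$, or equivalently the image of the dual of the cup product of $G$.

Put $A=\ZZ[F/F']$, with augmentation ideal $I$, and let $\mathfrak B(G)$ be the $A$-module $G'/G''$. We use three known results, each valid for all $j\ge0$.
\begin{enumerate}
\item $\theta_{j+2}(G)$ is the rank of $I^j\mathfrak B(G)/I^{j+1}\mathfrak B(G)$, and likewise for $F$ (Massey \cite{Mas}).
\item $\theta_{j+2}(F)=\dim H_j$ (Chen \cite{Chen}).
\item $\theta_{j+2}(G)\le\dim W_j(V,K)$ (Papadima--Suciu \cite{PS04}; see also \cite[\S1.2]{AFRS}).
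\end{enumerate}

\begin{prop}\label{prop:chen}
Suppose that $\dim K=m$ and that $\mu_q(K)$ has maximal rank. Then $\theta_{q+2}(G)=e_q(n,m)$.
\end{prop}

\begin{proof}
If $\mu_q(K)$ is surjective, this follows from (3). Suppose that it is injective. By Lemma~\ref{lem:mono}, so is $\mu_j(K)$ for every $j\le q$. The module $\mathfrak B(G)$ is the quotient of $\mathfrak B(F)$ by the submodule generated by $f_1,\dots,f_m$. So there is an exact sequence
\[(A/I^{q+1})^m\to\mathfrak B(F)/I^{q+1}\mathfrak B(F)\to\mathfrak B(G)/I^{q+1}\mathfrak B(G)\to0.\]
Taking ranks and using (1) and (2), we get
\[\sum_{j=0}^q\theta_{j+2}(G)\ge\sum_{j=0}^q\big(\dim H_j-m\dim\sy^jV\big)=\sum_{j=0}^q\dim W_j(V,K).\]
Hence equality holds in (3) for every $j\le q$.
\end{proof}

\begin{cor}\label{cor:chen}
For each $m\le\binom n2$ there is a dense Zariski open set $U\subset(\bw^2V)^m$ with the following property. If the tuple of quadratic parts of $f_1,\dots,f_m$ lies in $U$, then $\theta_d(G)=e_{d-2}(n,m)$ whenever
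\[2\le d\le\frac n{1600}\qquad\text{and}\qquad\Big|\frac{md}{n^2}-1\Big|\ge40\sqrt{\frac dn}.\]
For all but at most $200\,n^{5/3}$ values of $m$, the set $U$ can be chosen so that the equality holds for every $d\ge2$.
\end{cor}

\begin{proof}
Combine Proposition~\ref{prop:chen} with Theorem~\ref{thm:main} and Corollary~\ref{cor:almost}.
\end{proof}

Such groups exist for every $n$ and $m\le\binom n2$. Indeed, the integral points of $(\bw^2V)^m$ are Zariski dense, and every integral skew form is the quadratic part of a product of commutators.

\end{document}
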